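\documentclass[pra,aps,onecolumn,amsmath,amssymb]{revtex4-2}
\usepackage{bbm}

\newcommand{\idol}{\ensuremath{\mathbbm 1}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ee}{\mathrm{e}}

\begin{document}
\title{Noise-tolerant hierarchy of multipartite nonlocality for typical pure states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a hierarchy of Bell-type inequalities for nonsignaling $m$-locality whose violation by a typical $n$-partite pure state does not decay with $n$. Every observer measures in a randomly selected basis, and the Bell expression is the linear cross-entropy score with respect to a target state. For qubits measured along $X$ or $Z$, and for all but an exponentially small fraction of targets, we prove that the $m$-local bound is $\cos^{2(m-1)}(\pi/8)+O(1/n)$, whereas any state with fidelity $F$ scores at least $F-o(1)$. For large $n$, a fidelity above $0.854$ therefore implies genuine multipartite nonlocality whatever the noise, and the number of runs needed to observe it is independent of $n$. More settings lower the thresholds to $(3/4)^{m-1}$. We also determine the limiting statistical distance between a typical state with white noise and the $m$-local models. It shows that both series of thresholds are optimal among tests whose violation does not vanish as $n$ grows.
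\end{abstract}

\maketitle

\section{Introduction}
Local measurements on entangled particles can produce correlations that no local hidden variable model explains \cite{Bell,rmp}. With $n$ observers, one may ask in addition how many of them take part in the nonlocality. Svetlichny addressed this question with hybrid models, in which the observers form groups that are only classically correlated with each other \cite{Svetlichny}. In the operationally motivated version studied here, the correlations inside each group are arbitrary but nonsignaling \cite{Gallego,Bancal13}. Correlations that cannot be obtained from two such groups are called genuinely multipartite nonlocal.

Wang {\it et al.} \cite{Wang} gave a Bell-type inequality for every number $m$ of groups. Their hierarchy connects the test of Chen {\it et al.} \cite{Chen} ($m=2$) with Hardy's inequality ($m=n$). Further families were found by Curchod, Almeida and Ac\'in \cite{Curchod} and refined by Stachura, Makuta and Augusiak \cite{Stachura}. Very recently, Li, Scholin and Zhang proved that every genuinely entangled pure state is genuinely multipartite nonlocal \cite{Li}. All of these general tests bound the probability of one joint outcome of the $n$ observers. For a typical $n$-qubit state, however, every outcome of rank-one local measurements has probability $O(n^22^{-n})$ \cite{Gross}. The violations are thus exponentially small, and exponentially many runs are needed to see the relevant outcome even once. Sizable violations are known for specially structured states, such as GHZ states \cite{multi,Bancal09} and graph states \cite{Makuta}. To our knowledge, no noise tolerance independent of $n$ has been established for the genuine multipartite nonlocality of typical states.

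In this paper we establish such a tolerance at every level of the hierarchy and find its optimal value. Our Bell expression is the linear cross-entropy score used to benchmark quantum processors \cite{XEB}, averaged over random local settings. For a typical target state we show that its maximum over nonsignaling $m$-local models is $c^{m-1}+O(1/n)$, where $c<1$ depends only on the bases of a single observer (Theorems 1 and 2). The quantum value is asymptotically at least the fidelity with the target. In the scenario of Ref.~\cite{Wang}, with two binary measurements per observer, one can take $c=\cos^2(\pi/8)$. We then compute the limiting distance between noisy typical states and the $m$-local models, optimized over the measurements (Theorem 3). Finally, we show that the hierarchy also applies to states prepared by random circuits with $O(n^2)$ gates.

\section{Nonsignaling $m$-locality}
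Let $I=\{1,\dots,n\}$ label the observers. Observer $k$ chooses a setting $x_k\in\{1,\dots,L\}$ and obtains an outcome $r_k\in\{1,\dots,d\}$. An \emph{event} on $\alpha\subseteq I$ is a list $\omega=(r_\alpha|x_\alpha)$ of outcomes and settings, and a \emph{behavior} on $\alpha$ is a conditional distribution $P(\omega)=P(r_\alpha|x_\alpha)$. A behavior is nonsignaling if
\begin{equation}\label{ns}
\sum_{r_k}P(r_\alpha|x_\alpha)\ \text{ is independent of } x_k \text{ for every } k\in\alpha .
\end{equation}
Marginals and products of nonsignaling behaviors are nonsignaling. So is the behavior obtained by conditioning on an event of some of the observers.

{\bf Definition} \cite{Wang}{\bf .} A behavior on $I$ is nonsignaling $m$-local ($2\le m\le n$) if
\begin{equation}\label{mlocal}
P(r_I|x_I)=\sum_{\{\alpha_i\}}\int q_{\{\alpha_i\}}(\lambda)\prod_{i}P_{\alpha_i}(r_{\alpha_i}|x_{\alpha_i},\lambda)\,\mathrm d\lambda ,
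\end{equation}
where $\{\alpha_i\}$ ranges over the partitions of $I$ into $m$ nonempty groups, the weights are nonnegative with total mass one, and every factor obeys Eq.~(\ref{ns}).

Our bounds hold for a larger class. Let $\mathcal P_t$ be the set of mixtures (\ref{mlocal}) over partitions in which no group has more than $n-t$ members. These are the behaviors of nonlocality depth at most $n-t$ \cite{Baccari}. The set $\mathcal P_0$ consists of all nonsignaling behaviors, $\mathcal P_{t+1}\subseteq\mathcal P_t$, and every nonsignaling $m$-local behavior lies in $\mathcal P_{m-1}$.

For a function $f$ of the events on $\alpha$, we write its mean under uniformly random settings as
\begin{equation}
\langle f\rangle_P=L^{-|\alpha|}\sum_{\omega}P(\omega)f(\omega).
\end{equation}

\section{Hierarchy of cross-entropy inequalities}
With settings $a_k,b_k$, outcomes $0,1$ and a distinguished observer $k'$, the $(m-1)$-th inequality of Ref.~\cite{Wang} reads
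\begin{equation}\label{wang}
P(0_I|a_I)\le\sum_{k\in I}P(0_I|b_ka_{I\setminus k})+\sum_{S\ni k',\,|S|=m}P(1_S0_{I\setminus S}|b_Sa_{I\setminus S}).
\end{equation}
Its violation cannot exceed the probability of the single event on the left. We instead give a score to every event.

Fix $L$ orthonormal bases $\{|r,x\rangle\}_{r=1}^d$ of $\mathbb C^d$ and define
\begin{equation}\label{c}
c=\max_{\|w\|=1}\frac1L\sum_{x=1}^L\max_r|\langle r,x|w\rangle|^2 .
\end{equation}
This is the constant of the fine-grained uncertainty relation for these bases \cite{OW}. We assume $c<1$, which means that no vector belongs, up to a phase, to all $L$ bases. The eigenbases of the Pauli operators $X$ and $Z$ give $c=\cos^2(\pi/8)$.

Let $|\omega\rangle=\bigotimes_k|r_k,x_k\rangle$ and $D=d^n$. For a target state $|\psi\rangle\in(\mathbb C^d)^{\otimes n}$, set
\begin{equation}\label{xeb}
W(\omega)=D\,|\langle\omega|\psi\rangle|^2,\qquad \mathcal B_\psi(P)=\langle W\rangle_P-1 .
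\end{equation}
The target and the bases serve only to fix the coefficients of this linear expression. Nothing is assumed about the devices that produce $P$.

We say that a statement holds for \emph{typical} $\psi$ if it fails with Haar probability at most $C\ee^{-\kappa n}$. Here and below, $C$ and $\kappa$ denote positive constants. They may depend on the bases and on the parameters declared fixed, but not on $n$. In the proofs we may therefore take $n$ large.

{\bf Theorem 1.} Fix $t\ge0$. For typical $\psi$, every $P\in\mathcal P_t$ satisfies $-C/n\le\mathcal B_\psi(P)\le c^t+C/n$. In particular, for fixed $m\geq2$, every nonsignaling $m$-local model obeys the $(m-1)$-th Bell-type inequality
\begin{equation}\label{main}
\mathcal B_\psi(P)\le c^{\,m-1}+\frac Cn .
\end{equation}

{\bf Proof.} We represent $\psi$ by a Gaussian vector. Step (i) shows that a nonsignaling behavior is sensitive only to the affine part of a polynomial in the squared amplitudes. Step (ii) applies this to nonnegative polynomials and bounds the score of a large group. Step (iii) treats $t$ observers outside that group, and step (iv) combines the two bounds.

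A standard Gaussian vector has independent complex Gaussian entries with $\Ex|g_i|^2=1$. We use Gaussian hypercontractivity \cite{Nelson}: a real polynomial $G$ of degree at most $2h$ in real Gaussian variables satisfies
\begin{equation}\label{hyper}
(\Ex|G|^\nu)^{1/\nu}\le(\nu-1)^{h}(\Ex G^2)^{1/2}\qquad(\nu\ge2).
\end{equation}
We also use the Laguerre polynomials \cite{Szego}, defined by
\begin{equation}\label{gen}
\sum_{j\ge0}\mathcal L_j^{(b)}(y)z^j=(1-z)^{-b-1}\exp\Big(-\frac{yz}{1-z}\Big).
\end{equation}

(i) Consider $N$ observers and independent standard Gaussian vectors $g_1,\dots,g_s\in(\mathbb C^d)^{\otimes N}$. For each event $\omega$, the variable
\begin{equation}\label{Y}
Y(\omega)=\sum_{i=1}^s|\langle\omega|g_i\rangle|^2
\end{equation}
has density $y^{s-1}\ee^{-y}/(s-1)!$, with mean and variance $s$. For a real polynomial $\varphi$ of degree at most $h$, let $\|\varphi\|^2=\Ex\varphi(Y)^2$, and write $\varphi=\varphi_1+\varphi_2$ with
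\begin{equation}\label{affine}
\varphi_1(y)=\Ex\varphi(Y)+\frac{y-s}{s}\,\Ex[(Y-s)\varphi(Y)] .
\end{equation}
Thus $\varphi_1$ is the orthogonal projection of $\varphi$ onto the affine functions. Put
\begin{equation}
\gamma=1-\max_{r,x}\frac1L\sum_{r',x'}|\langle r,x|r',x'\rangle|^4,\qquad\theta=1-\frac{\gamma^2}{2d}.
\end{equation}
Since the bases have no common vector, $\gamma>0$ and $\theta<1$. We claim that for every even $\nu\ge2$ and every $\delta>0$,
\begin{equation}\label{key}
\Pr\Big[\max_P|\langle\varphi_2(Y)\rangle_P|>\delta\Big]\le(dL)^N\left[\frac{(\nu-1)^h\,\theta^{N/2}\,\|\varphi\|}{\delta}\right]^\nu ,
\end{equation}
where the maximum is over all nonsignaling behaviors of the $N$ observers.

We first find the covariance of $\varphi_2(Y)$. Let $o=|\langle\omega|\omega'\rangle|^2$. Gaussian integration gives
\[
\Ex\,\ee^{-uY(\omega)-u'Y(\omega')}=[(1+u)(1+u')-uu'o]^{-s}.
\]
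Hence the product of the series (\ref{gen}) with $b=s-1$, taken at $(Y(\omega),z)$ and at $(Y(\omega'),z')$, has mean $(1-zz'o)^{-s}$. Comparing coefficients yields the classical Hille--Hardy relation
\begin{equation}\label{HH}
\Ex\big[\mathcal L_i^{(s-1)}(Y(\omega))\,\mathcal L_j^{(s-1)}(Y(\omega'))\big]=\delta_{ij}\binom{j+s-1}{j}o^{\,j}.
\end{equation}
If $\hat\varphi_j$ are the coefficients of $\varphi$ in the normalized Laguerre basis, then
\begin{equation}\label{cov}
\Ex\big[\varphi_2(Y(\omega))\,\varphi_2(Y(\omega'))\big]=\sum_{j\ge2}\hat\varphi_j^{\,2}\prod_{k=1}^N\Tr\big[\Gamma_j(\omega_k)\Gamma_j(\omega_k')\big],
\qquad \Gamma_j(r|x)=(|r,x\rangle\langle r,x|)^{\otimes j}.
\end{equation}

Next we use the nonsignaling condition. On functions of the event of one observer, define
\begin{equation}
(Tf)(r|x)=f(r|x)-\frac\gamma2\,[f_x-\bar f\,],\qquad f_x=\frac1d\sum_rf(r|x),\qquad\bar f=\frac1L\sum_xf_x .
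\end{equation}
Let $T$ act on the $k$-th argument of a function of $N$ observers. The subtracted term is independent of $r_k$ and sums to zero over $x_k$. By Eq.~(\ref{ns}), its mean vanishes for every nonsignaling $P$. With $G=T^{\otimes N}\varphi_2(Y)$ we therefore have
\begin{equation}\label{sup}
|\langle\varphi_2(Y)\rangle_P|=|\langle G\rangle_P|\le\max_\omega|G(\omega)| .
\end{equation}
The right side does not involve $P$, so the bound also covers behaviors that depend on the $g_i$.

By Eq.~(\ref{cov}), $\Ex G(\omega)^2=\sum_{j\ge2}\hat\varphi_j^{\,2}\prod_k\Tr[(T\Gamma_j)(\omega_k)^2]$. Fix $j\ge2$ and drop this index. Then
\[
\Tr[\Gamma(r|x)\Gamma_x]=\frac1d,\qquad\Tr[\Gamma(r|x)\bar\Gamma]\le\frac{1-\gamma}d,\qquad\Tr[(\Gamma_x-\bar\Gamma)^2]\le\Tr\Gamma_x^2+\Tr\bar\Gamma^2\le\frac2d .
\]
The second relation is where $j\ge2$ is needed. It follows that
\[
\Tr[(T\Gamma)(r|x)^2]\le1-\frac{\gamma^2}d+\frac{\gamma^2}{2d}=\theta ,
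\]
and so $\Ex G(\omega)^2\le\theta^N\|\varphi\|^2$. Each $G(\omega)$ has degree at most $2h$ in the real and imaginary parts of the $g_i$. Equations (\ref{hyper}) and (\ref{sup}), Markov's inequality and a union bound over the $(dL)^N$ events now give Eq.~(\ref{key}).

(ii) Let $n/3\le N\le n$. Fix an even $\nu$ with $\theta^{\nu/18}\le(4dL)^{-1}$, and then $a>0$ with $(3\nu)^{2a}\le\theta^{-1/18}$. Let $\delta=\theta^{n/18}$, and let $q$ be an integer with $1\le q\le an$. We claim that, except with probability $2(dL)^N(4dL)^{-n}$, all nonsignaling $P$ satisfy
\begin{equation}\label{window}
-\varepsilon_s\le\langle Y\rangle_P-s\le1+\varepsilon_s,\qquad\varepsilon_s=\delta+\frac{3s}q .
\end{equation}

Let $\varphi$ be the square of a real polynomial of degree $q$, normalized by $\Ex\varphi(Y)=1$. Equation (\ref{hyper}) with exponent $4$ gives $\|\varphi\|\le9^q$. The bracket in Eq.~(\ref{key}) is then at most $(3\nu)^{2q}\theta^{n/6}/\delta\le\theta^{n/18}$. Since $\varphi\ge0$, we obtain
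\begin{equation}\label{pos}
\langle\varphi_1(Y)\rangle_P\ge-\delta\quad\text{for all nonsignaling }P,
\end{equation}
except with probability $(dL)^N(4dL)^{-n}$. We use this twice.

For $\varphi\propto y^{2q}$ we have $\Ex[Y\varphi(Y)]=s+2q$, so $\varphi_1=1+2q(y-s)/s$. Equation (\ref{pos}) gives $\langle Y\rangle_P-s\ge-s(1+\delta)/(2q)\ge-\varepsilon_s$.

For the upper bound take $\varphi\propto(\mathcal L_q^{(s+1)})^2$. By Eq.~(\ref{gen}),
\[
\mathcal L_q^{(s+1)}=\sum_{j=0}^q\mathcal L_j^{(s)}=\sum_{j=0}^q(q-j+1)\mathcal L_j^{(s-1)} .
\]
Multiplying the density of $Y$ by $y/s$ replaces $s$ with $s+1$. The orthogonality relation, which is Eq.~(\ref{HH}) at $o=1$, thus gives
\begin{align}
\Ex\big[Y\mathcal L_q^{(s+1)}(Y)^2\big]&=s\sum_{j=0}^q\binom{j+s}{j}=s\binom{q+s+1}{q},\\
\Ex\big[\mathcal L_q^{(s+1)}(Y)^2\big]&=\sum_{j=0}^q(q-j+1)^2\binom{j+s-1}{j}=\frac{2q+s+2}{s+2}\binom{q+s+1}{q}.
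\end{align}
The last sum is the coefficient of $z^q$ in $(1+z)(1-z)^{-s-3}$. Hence $\varphi_1=1-2q(y-s)/(2q+s+2)$, and Eq.~(\ref{pos}) gives
\[
\langle Y\rangle_P-s\le(1+\delta)\Big(1+\frac{s+2}{2q}\Big)\le1+\varepsilon_s .
\]

(iii) For a nonsignaling behavior $R$ of $t$ observers, define the unit-trace operator $M(R)=L^{-t}\sum_\omega R(\omega)|\omega\rangle\langle\omega|$. Then
\begin{equation}\label{M}
0\le M(R)\le c^t\idol .
\end{equation}
(For the $X$ and $Z$ bases, a stronger form of this bound is known from monogamy-of-entanglement games \cite{TFKW}.) The case $t=0$ is trivial. For $t\ge1$, condition the first observer on the event $\omega'$ of the others, whose marginal is $R'$:
\[
M(R)=L^{-(t-1)}\sum_{\omega'}R'(\omega')\Big[\frac1L\sum_{r,x}R(r|x,\omega')\,|r,x\rangle\langle r,x|\Big]\otimes|\omega'\rangle\langle\omega'| .
\]
By Eq.~(\ref{c}), the operator in brackets is at most $c\idol$. Thus $M(R)\le c\,\idol\otimes M(R')$, and Eq.~(\ref{M}) follows by induction.

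(iv) Write $\psi=g/\|g\|$ with $g$ a standard Gaussian vector, and let $n\ge3t$. By linearity it suffices to treat a product behavior whose groups have at most $n-t$ members. Such a behavior factorizes as $P_AP_B$ across a cut with $|B|\ge n/3$ and $|A|\ge t$, where $A$ may be empty if $t=0$. Indeed, if some group has at least $n/3$ members, let $B$ be that group. Otherwise add groups to $B$ until $|B|\ge n/3$, which leaves $|A|>n/3$.

Let $K$ consist of the first $t$ members of $A$, and let $A'=A\setminus K$. Given an event $\omega'$ on $A'$, let $R_{\omega'}$ be the conditional behavior on $K$. Let $v=\langle\omega',\omega_B|g\rangle\in(\mathbb C^d)^{\otimes t}$. Then
\begin{equation}\label{split}
\big\langle|\langle\omega|g\rangle|^2\big\rangle_P=\sum_{\omega'}L^{-|A'|}P_A(\omega')\,\big\langle v^\dagger M(R_{\omega'})v\big\rangle_{P_B}.
\end{equation}
The weights $L^{-|A'|}P_A(\omega')$ sum to one. Each $R_{\omega'}$ is a mixture of vertices of the nonsignaling polytope of $t$ observers, and the number $V$ of these vertices is independent of $n$. It remains to bound $\langle v^\dagger M(R)v\rangle_{P_B}$ for each vertex $R$.

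Let $\mu_1\ge\dots\ge\mu_{d^t}$ be the eigenvalues of $M(R)$, with orthonormal eigenvectors $w_i$, and put $\mu_{d^t+1}=0$. The vectors $g_i=\langle w_i,\omega'|g\rangle$ are independent standard Gaussian vectors on $B$. Let $Y_s$ be the variable (\ref{Y}) built from the first $s$ of them. Summation by parts and $\Tr M(R)=1$ give
\begin{equation}\label{layer}
v^\dagger M(R)v-1=\sum_{s=1}^{d^t}(\mu_s-\mu_{s+1})(Y_s-s).
\end{equation}
The coefficients are nonnegative, and their sum is $\mu_1\le c^t$ by step (iii).

We apply step (ii) to every choice of $B$, $\omega'$, $R$ and $s$. There are at most $2^n$ sets $B$, and at most $(dL)^{n-|B|}$ events $\omega'$ for each. The total failure probability is thus at most $2Vd^t2^{-n}$. Outside this exceptional set, Eqs.~(\ref{window}), (\ref{split}) and (\ref{layer}) give
\begin{equation}
-\varepsilon_{d^t}\le\big\langle|\langle\omega|g\rangle|^2\big\rangle_P-1\le c^t+\varepsilon_{d^t}\qquad\text{for all }P\in\mathcal P_t .
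\end{equation}
Taking $q=\lfloor an\rfloor$ makes $\varepsilon_{d^t}=O(1/n)$. Finally, $W(\omega)=|\langle\omega|g\rangle|^2D/\|g\|^2$, and Chebyshev's inequality gives
\begin{equation}\label{norm}
\big|\,\|g\|^2/D-1\big|\le D^{-1/4}
\end{equation}
except with probability $D^{-1/2}$. \hfill$\blacksquare$

{\bf Remark.} The whole hierarchy holds at once. Given $\varepsilon>0$, choose $t_0$ with $c^{t_0}\le\varepsilon/2$ and apply Theorem 1 for $t\le t_0$. Since the sets $\mathcal P_t$ are nested, for typical $\psi$ the $m$-local bound is at most $c^{m-1}+\varepsilon$ simultaneously for all $2\le m\le n$.

We turn to the quantum violation. Let $P_\varrho(\omega)=\langle\omega|\varrho|\omega\rangle$. We also introduce a version of the test in which each run is simply won or lost,
\begin{equation}
\mathcal H_\psi(P)=\langle\mathbf 1[W>1]\rangle_P .
\end{equation}
This is a variant of the heavy-output probability of Ref.~\cite{AC}.

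{\bf Theorem 2.} Fix $m\ge2$ and $\varepsilon>0$. For typical $\psi$:

(a) every state $\varrho$ satisfies $\mathcal B_\psi(P_\varrho)\ge\langle\psi|\varrho|\psi\rangle-C/\sqrt n$;

(b) some nonsignaling $m$-local behavior satisfies $\mathcal B_\psi(P)\ge c^{m-1}-C/n$;

(c) every nonsignaling behavior satisfies $\big|\mathcal H_\psi(P)-[1+\mathcal B_\psi(P)]/\ee\big|\le\varepsilon$.

{\bf Proof.} (a) For fixed settings, the $D$ amplitudes $\langle\omega|g\rangle$ are independent. The average of $|\langle\omega|g\rangle|^4$ over the outcomes has mean $2$ and variance $20/D$, and averaging over the settings does not increase the variance. With Chebyshev's inequality and Eq.~(\ref{norm}), we get for typical $\psi$
\begin{equation}\label{ideal}
\mathcal B_\psi(P_\psi)=1+O(D^{-1/4}).
\end{equation}
Let $\hat{\mathcal B}=L^{-n}\sum_\omega W(\omega)|\omega\rangle\langle\omega|-\idol$, so that $\mathcal B_\psi(P_\varrho)=\Tr\varrho\hat{\mathcal B}$. Quantum behaviors are nonsignaling. Theorem 1 with $t=0$ and Eq.~(\ref{ideal}) therefore give $-\zeta\le\hat{\mathcal B}\le1+\zeta$ and $\langle\psi|\hat{\mathcal B}|\psi\rangle\ge1-\zeta$, with $\zeta=C/n$. The operator $E=(\hat{\mathcal B}+\zeta)/(1+2\zeta)$ lies between $0$ and $\idol$, and
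\[
\|(\idol-E)\psi\|^2\le\langle\psi|\idol-E|\psi\rangle\le2\zeta .
\]
For any unit vector $\chi$, the Cauchy--Schwarz inequality gives
\[
\langle\chi|E|\chi\rangle\ge|\langle\chi|E|\psi\rangle|^2\ge|\langle\chi|\psi\rangle|^2-2\sqrt{2\zeta}.
\]
Since $\hat{\mathcal B}\ge E-\zeta$, part (a) follows by linearity.

(b) Let $t=m-1$ observers answer deterministically, with the outcomes $r(x)$ that attain Eq.~(\ref{c}). Their operator $M(R)$ has largest eigenvalue $\mu_1=c^t$. Define $g_i=\langle w_i|g\rangle$ as in step (iv), and let the remaining observers $B$ measure the state $g_1/\|g_1\|$. This behavior is $m$-local, and
\[
\big\langle|\langle\omega|g\rangle|^2\big\rangle_P=\sum_i\mu_i\big\langle|\langle\omega_B|g_i\rangle|^2\big\rangle_{P_B}.
\]
The mean with $i=1$ is at least $2-C/n$, by Eqs.~(\ref{norm}) and (\ref{ideal}) applied to $g_1$. The other means are at least $1-C/n$, by Eq.~(\ref{window}) with $s=1$. The sum is thus at least $1+c^t-C/n$, and Eq.~(\ref{norm}) gives (b).

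(c) Apply Eq.~(\ref{key}) with $N=n$, $s=1$, $\varphi=y^j$, and $\nu,\delta$ as in step (ii). Here $\varphi_1=j!\,[1+j(y-1)]$. Together with Eq.~(\ref{norm}) and Theorem 1, this shows the following for any fixed $J$ and typical $\psi$. For every nonsignaling $P$, the number $f=\mathcal B_\psi(P)$ satisfies
\begin{equation}\label{moments}
-\frac1J\le f\le1+\frac1J,\qquad\big|\langle W^j\rangle_P-j!\,(1+jf)\big|\le\frac1J\quad(1\le j\le J).
\end{equation}
If $J$ is large enough in terms of $\varepsilon$, these conditions on the distribution of a nonnegative variable $W$ imply $|\Pr[W>1]-(1+f)/\ee|\le\varepsilon$. Otherwise there would be counterexamples with $J\to\infty$ and, along a subsequence, $f\to f_*\in[0,1]$. Their moments would converge to those of the density $(1-f_*+f_*y)\ee^{-y}$. This density has exponential tails and is determined by its moments, so the distributions would converge to it weakly. It gives weight $(1+f_*)/\ee$ to $y>1$ and has no atom at $1$, a contradiction. \hfill$\blacksquare$

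{\bf Remark.} Part (b) shows that the constant in Eq.~(\ref{main}) is exact. By Theorem 1 and parts (a) and (c), the winning probability is at most $(1+c^{m-1})/\ee+o(1)$ for $m$-local models and at least $(1+F)/\ee-o(1)$ for states of fidelity $F$. For $F>c^{m-1}$, Hoeffding's inequality separates the two cases with error probability $\beta$ after $O\big((F-c^{m-1})^{-2}\log(1/\beta)\big)$ runs, a number independent of $n$.

\section{Examples}
For qubits measured along $X$ or $Z$, any fixed fidelity above $\cos^2(\pi/8)\approx0.854$ with a typical target implies genuine multipartite nonlocality for large $n$. The ideal state wins with limiting probability $2/\ee\approx0.736$, against $0.682$ for the best $2$-local model. The three Pauli bases give $c=(1+1/\sqrt3)/2\approx0.789$, and two mutually unbiased bases in dimension $d$ give $c=(1+1/\sqrt d)/2$.

To see how far any test can go, consider the noisy states
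\begin{equation}
\varrho_p=p|\psi\rangle\langle\psi|+(1-p)\frac{\idol}{D}.
\end{equation}
For a given class of local measurements, define
\begin{equation}
\Delta_m(\varrho)=\sup_{P}\ \inf_{Q}\ \max_{x_I}\ \frac12\sum_{r_I}\big|P(r_I|x_I)-Q(r_I|x_I)\big| .
\end{equation}
Here $P$ ranges over the behaviors obtained from $\varrho$ with finitely many finite-outcome measurements of that class, which may depend on $\psi$. The behavior $Q$ is nonsignaling $m$-local. No test with scores in $[0,1]$, under any distribution of settings, can exceed its $m$-local bound by more than $\Delta_m$.

{\bf Theorem 3.} Fix $d$, $m\geq2$, $p\in[0,1]$ and $\varepsilon>0$. For typical $\psi$,
\begin{equation}\label{distance}
\Big|\Delta_m(\varrho_p)-\frac1\ee\max\{0,\,p-c_*^{\,m-1}\}\Big|\le\varepsilon
\end{equation}
in each of the following cases:

(A) qubits with two projective measurements per observer, and $c_*=\cos^2(\pi/8)$;

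(B) qubits with any number of general measurements (POVMs), and $c_*=3/4$;

(C) qudits with any number of projective measurements, and $c_*=\frac1d\sum_{j=1}^d\frac1j$.

{\bf Proof.} Let $t=m-1$.

(i) We begin with the lower bound. The state $\varrho_p$ has fidelity at least $p$. For any fixed bases, Theorems 1 and 2 give $\mathcal H_\psi(P_{\varrho_p})-\mathcal H_\psi(Q)\ge(p-c^t)/\ee-\varepsilon/2$ for all $m$-local $Q$. It suffices to find bases with $c$ arbitrarily close to $c_*$. In case (A) we use $X$ and $Z$.

In the other cases, draw $L$ bases independently from the Haar measure. For fixed $w$, the numbers $|\langle r,x|w\rangle|^2$ are uniformly distributed on the simplex, and their maximum has mean $\frac1d\sum_{j\le d}\frac1j$. This equals $3/4$ for $d=2$. The terms in Eq.~(\ref{c}) are $2$-Lipschitz functions of $w$ on a compact set, so the law of large numbers holds uniformly in $w$. Hence $c\to c_*$ as $L\to\infty$.

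(ii) For the upper bound we construct a model. Define $\eta$ by $c_*=\eta+(1-\eta)/d$, and let $\Lambda(E)=\eta E+(1-\eta)\Tr(E)\idol/d$. In each case the measurements of one observer become jointly measurable under $\Lambda$. That is, they are classical postprocessings of one parent measurement. These facts are known, and we recall them, noting that projective measurements may be refined to rank one.

In case (A), $\eta=1/\sqrt2$ \cite{Busch}. For unit Bloch vectors $\mathbf a,\mathbf b$, measure along $\mathbf a\pm\mathbf b$ with probability $\eta|\mathbf a\pm\mathbf b|/2$. On obtaining $r\in\{1,-1\}$, answer $r$ for $\mathbf a$ and $\pm r$ for $\mathbf b$. The two probabilities sum to at most one, and in the remaining runs the answer is random.

In case (B), $\eta=1/2$. Zhang and Chitambar \cite{ZC} and Renner \cite{Renner} proved that all qubit POVMs are jointly measurable at this visibility.

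In case (C), perform the POVM $d\,|w\rangle\langle w|\,\mathrm dw$ and answer with the vector of the requested basis that is closest to $w$ \cite{Werner}. By symmetry the resulting effect for outcome $r$ is diagonal in that basis. It has unit trace, entry $c_*$ at position $r$, and equal entries elsewhere, as required.

Now apply $\Lambda$ to each member of a uniformly random set $K$ of $t$ observers, and let
\begin{equation}
\sigma=\binom nt^{-1}\sum_{|K|=t}\Lambda^{\otimes K}(|\psi\rangle\langle\psi|),\qquad
\sigma_p=\frac{p'}{c_*^t}\,\sigma+\Big(1-\frac{p'}{c_*^t}\Big)\frac\idol D,\qquad p'=\min\{p,c_*^t\}.
\end{equation}
Take the hidden variable to consist of $K$ and the parent outcomes on $K$. Given this variable, the members of $K$ answer independently and the other observers share a quantum behavior. The statistics of $\sigma$, and hence of $\sigma_p$, are therefore nonsignaling $m$-local.

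(iii) It remains to compare $\varrho_p$ with $\sigma_p$. Fix a product of rank-one POVMs, with effects $\ell_\phi|\phi\rangle\langle\phi|$, where the $\phi$ are unit product vectors and $\sum_\phi\ell_\phi=D$. The statistical distance is $f(\psi)=\frac12\sum_\phi\ell_\phi|\langle\phi|\varrho_p-\sigma_p|\phi\rangle|$, and
\begin{equation}\label{difference}
\varrho_p-\sigma_p=(p-p')\Big(|\psi\rangle\langle\psi|-\frac\idol D\Big)+\frac{p'}{c_*^t}\,(\varrho_{c_*^t}-\sigma).
\end{equation}
For $S\subseteq I$ define
\[
Z_S=\langle g|\bigotimes_{k\in S}\frac{\idol-|\phi_k\rangle\langle\phi_k|}{d-1}\otimes\bigotimes_{k\notin S}|\phi_k\rangle\langle\phi_k|\;|g\rangle .
\]
These operators have mutually orthogonal supports. The $Z_S$ are thus independent, with mean one and variance at most one. Expanding the channels gives
\[
\|g\|^2\langle\phi|\sigma|\phi\rangle=c_*^tZ_\emptyset+\sum_{1\le|S|\le t}\pi_SZ_S,\qquad\pi_S=c_*^{\,t-|S|}(1-c_*)^{|S|}\Pr[S\subseteq K].
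\]
The $\pi_S$ in this sum add up to $1-c_*^t$, and each is at most $t/n$. So the sum has mean $1-c_*^t$ and variance at most $t/n$. Moreover $\Ex|Z_\emptyset-1|=2/\ee$ and $\Ex|\,\|g\|^2/D-1|\le D^{-1/2}$. Since $\|g\|$ is independent of $\psi$, Eq.~(\ref{difference}) yields
\begin{equation}\label{mean}
\Ex f(\psi)=\frac1D\,\Ex\big[\|g\|^2f(\psi)\big]\le\frac{p-p'}{\ee}+\sqrt{\frac tn}+\frac1{\sqrt D}.
\end{equation}

We make this bound uniform in the measurement by concentration of measure and a net, in the manner of Ref.~\cite{Gross}. Every finite POVM is a coarse graining of a rank-one POVM. For fixed directions, the admissible weights form a polytope whose vertices have at most $d^2$ nonzero entries. By convexity it suffices to consider rank-one POVMs with at most $d^2$ outcomes, which are described by isometries $\mathbb C^d\to\mathbb C^{d^2}$. Choose an $n^{-3/2}$-net of these in operator norm for each observer. This gives $\exp[O(n\log n)]$ product measurements, and passing to the net changes $f$ by at most $2n^{-1/2}$.

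Both $\varrho_p$ and $\sigma_p$ are images of $|\psi\rangle\langle\psi|$ under channels, so $f$ is $2$-Lipschitz in $\psi$. L\'evy's lemma \cite{Ledoux} then gives $\Pr[f>\Ex f+n^{-1/2}]\le2\ee^{-\kappa D/n}$. By a union bound over the net, typical $\psi$ satisfy
\begin{equation}\label{upper}
\Delta_m(\varrho_p)\le\frac{p-p'}\ee+\frac C{\sqrt n}.
\end{equation}
Together with step (i), this proves Eq.~(\ref{distance}). \hfill$\blacksquare$

Table \ref{thresholds} lists the first thresholds. In case (C), the threshold for genuine multipartite nonlocality decreases as $(\ln d)/d$.

\begin{table}[tb]
\renewcommand\arraystretch{1.3}
\setlength{\tabcolsep}{8pt}
\centering
\caption{\label{thresholds} The thresholds $p_i=c_*^{\,i}$ of Theorem 3, rounded to three decimals. For typical $\psi$ and $n\to\infty$, the state $\varrho_p$ stays at a positive distance from the nonsignaling $(i+1)$-local models if and only if $p>p_i$.}
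\begin{tabular}{l c c c c c}\hline
Measurements & $p_1$ & $p_2$ & $p_3$ & $p_4$ & $p_5$\\\hline
Qubits, two projective & 0.854 & 0.729 & 0.622 & 0.531 & 0.453\\
Qubits, unrestricted & 0.750 & 0.563 & 0.422 & 0.316 & 0.237\\
Qutrits, all projective & 0.611 & 0.373 & 0.228 & 0.139 & 0.085\\\hline
\end{tabular}
\end{table}

Haar-random states cannot be prepared efficiently, but the hierarchy needs only a bounded number of their moments. Consider a circuit on a line of $n$ qudits in which each gate is Haar random and acts on a randomly chosen neighboring pair.

{\bf Corollary.} Fix $t$, $m$ and $\varepsilon>0$. There is a constant $C'$ with the following property. If $\psi$ is produced from a product state by such a circuit with at least $C'n^2$ gates, then with probability at least $1-C\ee^{-\kappa n}$ the conclusions of Theorems 1 and 2 hold, with $\varepsilon$ in place of $C/n$ and $C/\sqrt n$.

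{\bf Proof.} Put $g=\xi\psi$, where $\xi$ is independent of $\psi$ and distributed as the norm of a standard Gaussian vector. Repeat the proofs of Theorems 1 and 2 with a large constant $q$. Every failure probability there is bounded, through Markov's or Chebyshev's inequality, by the mean of a polynomial in variables $|\langle v|g\rangle|^2$ with unit vectors $v$. The degrees are at most a constant $k$. There are $\ee^{O(n)}$ such polynomials. The absolute values of their coefficients sum to $\ee^{O(n)}$, since the rows of $T$ have absolute sum at most $2$. Also $\Ex\xi^{2j}=\ee^{O(n)}$ for $j\le k$.

Suppose that $\Ex(|\psi\rangle\langle\psi|)^{\otimes k}$ is within $\zeta$ of its Haar value in trace norm. The bound on the total failure probability then differs from the Gaussian one by at most $\zeta\ee^{C''n}$, for some constant $C''$. Brand\~ao, Harrow and Horodecki \cite{BHH} proved that, for fixed $k$ and $d$, $O(n[n+\log(1/\zeta)])$ gates achieve this accuracy. We take $\zeta=\ee^{-(C''+1)n}$. \hfill$\blacksquare$

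\section{Discussions and conclusion}
Theorem 1 constrains the size of the largest group as well as the number of groups. For large $n$, any state with a fixed fidelity $F>0$ with a typical target has nonlocality depth at least $n-\lfloor\ln F/\ln c\rfloor$. Thus even a small constant fidelity forces all but a bounded number of observers to share nonlocality. Since quantum behaviors are nonsignaling, the same test bounds the entanglement depth from below, and a violation of Eq.~(\ref{main}) excludes $m$-separability. Typical states were already known to be certifiable with few \emph{trusted} single-qubit measurements \cite{HPS}. The present test trusts no device and does not assume quantum theory.

The nonsignaling condition inside the groups cannot be dropped. Li, Scholin and Zhang showed that a typical many-qubit state admits a Svetlichny model, with signaling allowed, for all local measurements \cite{Li}. By Theorem 3 with $p=1$, the same states lie at limiting distance $1/(4\ee)$ from the nonsignaling $2$-local models.

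Our results have three limitations. They are asymptotic, with large constants that we have not optimized. They concern typical states, so they do not improve the thresholds of particular states such as GHZ or W, and scoring a run requires computing an amplitude of the target. Finally, below the thresholds of Theorem 3 we prove only that the distance from the $m$-local models is $O(n^{-1/2})$. Whether a vanishing violation survives there remains open.

In conclusion, the cross-entropy score under random local settings provides a single Bell expression for the whole hierarchy of nonsignaling $m$-locality. For typical pure states it replaces the exponentially small violations of Hardy-type inequalities by a constant violation, tolerates a constant amount of arbitrary noise, and needs a constant number of runs. For qubits, a nonvanishing violation at level $m$ is possible exactly when the visibility exceeds $\cos^{2(m-1)}(\pi/8)$ with two projective settings, or $(3/4)^{m-1}$ with unrestricted measurements.

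\end{document}
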